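\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\alt}{alt}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\af}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
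\newcommand{\KL}{\mathcal{KL}}
\newcommand{\HK}{\mathcal{HK}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\pagestyle{plain}
\title{The Khovanov-Lauda 2-category and all bimodule maps in categorifications of irreducible quantum sl(n) representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Khovanov-Lauda 2-category acts by bimodules on the categorification of each irreducible representation of quantum sl(n). We give generators and relations for all homomorphisms between these bimodules, for every highest weight and over every commutative ring.
\end{abstract}

\maketitle

\section{Introduction}

The 2-category $\KL$ of Khovanov and Lauda \cite{kl} categorifies $\mathcal{U}_q(\Sl_n)$. By a theorem of Brundan \cite{b2}, it agrees with the 2-category of Rouquier \cite{r}. Hill and Sussan \cite{hs} constructed, in characteristic two, a 2-functor $\Omega_{k,n}\colon\KL\to\HK_{k,n}$ to the Huerfano-Khovanov categorification \cite{hk} of $V_{2\om_k}$. They also constructed an action on certain subcategories of parabolic category $\cO$.

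The existence of such 2-functors is now known in general. The restriction on the characteristic is removed by \cite{bs} together with \cite{b2}, or by the use of foams \cite{lqr,bhpw}. For any dominant weight $\Ld$, the work of Kang-Kashiwara \cite{kk} and Webster \cite{w1} gives a 2-functor $\Omega_\Ld\colon\KL\to\B^\Ld$, where $\B^\Ld$ is the 2-category of bimodules over the cyclotomic Khovanov-Lauda-Rouquier (KLR) algebras.

In this note we strengthen the existence theorem to a presentation. We define a 2-category $\KL^\Ld$ by adjoining to each region of a diagram series $c_1(u),\ldots,c_{n-1}(u)$ and imposing three relations. Two of them say how these series interact with strands and bubbles. The third says that each $c_i(u)$ is a polynomial. When $n$ is invertible, the $c_i(u)$ are already present in $\KL$, as products of fractional powers of bubble series and cyclotomic polynomials.

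\begin{thm}
For every dominant weight $\Ld$, every commutative ring $\Bbbk$ and all cyclotomic polynomials, $\Omega_\Ld$ induces a 2-functor $\KL^\Ld\to\B^\Ld$ which is bijective on every space of 2-morphisms. If $n$ is invertible in $\Bbbk$, then $\Omega_\Ld$ itself is surjective on every space of 2-morphisms, and its kernel is generated by the coefficients of the negative powers of $u$ in the $c_i(u)$.
\end{thm}

Some hypothesis on $n$ is needed in the second statement. For the 2-functor of Hill and Sussan we find the exact condition, and we give generators of the kernel whenever it holds.

\begin{thm}
The 2-functor $\Omega_{k,n}$ is surjective on every space of 2-morphisms if and only if $n\neq2k$ or $n$ is invertible in $\Bbbk$.
\end{thm}

The same presentation applies to any parabolic category $\cO$ of type $A$.

\begin{thm}
Over $\C$, the natural transformations between composites of the translation functors $\E_i,\F_i$ on the parabolic category $\cO$ attached to $\Ld$ are exactly the 2-morphisms of $\KL^\Ld$.
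\end{thm}

We deduce a formula for the graded dimensions of all these spaces in terms of Kostka-Foulkes polynomials. We also show that, over any field, $\Omega_\Ld$ sends an indecomposable 1-morphism to an indecomposable bimodule or to zero, and that the resulting bimodules categorify a generalized $q$-Schur algebra.

The closest earlier results concern either special highest weights or identity 1-morphisms. For multiples of $\om_1$ the bimodules are singular Soergel bimodules. This case was studied by Mackaay, Sto\v{s}i\'c and Vaz \cite{msv}, and fullness was proved by Webster \cite{w2}. At level two, Heyman \cite[Chapter 6]{he} studied the analogous map from dotted cobordisms to homomorphisms of arc algebra bimodules, and the second theorem should be seen as a counterpart of that work for $\KL$. For parabolic category $\cO$, Stroppel \cite{st} identified morphisms of projective functors with bimodule maps. Kildetoft and Mazorchuk \cite{km} proved the indecomposability statement for regular blocks over $\C$.

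The endomorphisms of an identity 1-morphism form the center of a cyclotomic algebra. This was computed by Khovanov \cite{k} for arc algebras and by Brundan \cite{b} for parabolic category $\cO$. The latter answer is the cohomology of a Spaltenstein variety \cite{bo}. Simply laced finite types are treated in characteristic zero in \cite{svv,w3}. Recent work of Hu, Mathas, Shi and Webster \cite{hmsw} shows that in type $A$, over any field, the center consists of symmetric polynomials. We need a presentation of the center over an arbitrary ring, and we give a direct proof which does not use these results.

The proof of the first theorem has three steps. Proposition~\ref{reduction} reduces it to identity 1-morphisms, by a rotation argument like those used for traces in \cite{bhlw,qr}. Proposition~\ref{tanisaki} derives the relations of \cite{b,bo} inside $\KL^\Ld$. Finally, we construct spanning sets for the algebra defined by these relations and for the cocenter, and we show that they are dual by comparing degrees. The idea of enlarging the algebra of bubbles appears, for $\gl_n$, in \cite{mw}.

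\section{The quantum group $\mathcal{U}_q(\Sl_n)$}

\subsection{Root data}\label{rootdata}
Give $\Z^n$ its standard basis $\ep_1,\ldots,\ep_n$ and inner product, and let $\af_i=\ep_i-\ep_{i+1}$ and $\om_i=\ep_1+\cdots+\ep_i$. Fix a partition $\Ld=(\Ld_1\geq\cdots\geq\Ld_n\geq0)$. Let $V_\Ld$ be the irreducible $\mathcal{U}_q(\Sl_n)$-module of highest weight $\Ld$. Set $m_i=\Ld_i-\Ld_{i+1}$, where $\Ld_{n+1}=0$. The diagram of $\Ld$ has $N=\Ld_1$ columns, of heights $h_1\geq\cdots\geq h_N$, and $m_i$ of them have height $i$.

Let $P$ be the set of $\ld\in\Z^n$ whose coordinate sum $|\ld|$ equals $|\Ld|$. For $\ld\in P$ define
\[
\Ld-\ld=\sum_{i=1}^{n-1}v_i(\ld)\af_i,\qquad d^\Ld_\ld=\tfrac12\big((\Ld,\Ld)-(\ld,\ld)\big),\qquad \ld^-=(\ld_1,\ldots,\ld_{n-1}),
\]
and $v_0=v_n=0$. We write $\ld\leq\Ld$ if all $v_i(\ld)\geq0$, and call $\sum_iv_i(\ld)$ the \emph{depth} of $\ld$.

A \emph{monic series of degree $d$} over a commutative ring is a Laurent series in $u^{-1}$ with leading term $u^d$. Such a series is invertible. If $d<0$, it is a polynomial only when the ring is zero.

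Fix a commutative ring $\Bbbk$ and monic polynomials $a_i(u)\in\Bbbk[u]$ of degree $m_i$, for $1\leq i\leq n$. These are the \emph{cyclotomic polynomials}. Put $b_j=a_ja_{j+1}\cdots a_n$. We call them \emph{split} if there are $z_1,\ldots,z_N\in\Bbbk$ with $a_i=\prod_{h_a=i}(u-z_a)$ for all $i$. In that case
\[
b_j=\prod_{a\leq\Ld_j}(u-z_a),\qquad b_1\cdots b_m=\prod_a(u-z_a)^{\min(m,h_a)}.
\]
When gradings are used, $u$ and the $z_a$ have degree $2$. The \emph{degree polynomial} of a finite family of homogeneous elements $x$ is $\sum_xt^{\deg(x)/2}$. A family may contain zero elements, with assigned degrees.

\subsection{Graded characters}
Define polynomials $w^\Ld_\ld(t)$ as follows. For $n=1$ set $w^\Ld_\Ld=1$. For $n>1$ set
\begin{equation}\label{wrec}
w^\Ld_\ld(t)=\sum_\mu\ \prod_{i=1}^{n-1}\qbinom{m_i}{\Ld_i-\mu_i}_t\ w^\mu_{\ld^-}(t).
\end{equation}
The sum is over $\mu\in\Z^{n-1}$ with $\Ld_i\geq\mu_i\geq\Ld_{i+1}$ and $|\mu|=|\ld^-|$, and the Gaussian binomial coefficients have constant term $1$. This is the branching rule for the Macdonald polynomial $P_\Ld(x;t,0)$. By \cite[III.6, VI.5, VI.7]{mac},
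\begin{equation}\label{kostka}
w^\Ld_\ld(t)=\sum_{\tau\leq\Ld}K_{\tau'\Ld'}(t)\dim(V_\tau)_\ld .
\end{equation}
Here $\tau$ runs over the partitions in $P$ below $\Ld$, a prime denotes transposition, and the Kostka-Foulkes polynomials which occur are all nonzero. We use \eqref{kostka} only in Section~\ref{groth}. Put $\overline{w}^\Ld_\ld(t)=t^{d^\Ld_\ld}w^\Ld_\ld(t^{-1})$.

For a set $T$ of $r$ positive integers, let $\|T\|=\sum_{a\in T}a-\binom{r+1}{2}$. Call $T\subset\{1,\ldots,N\}$ \emph{admissible} if it has $\ld_n$ elements and contains every $a$ with $h_a=n$. For such a $T$, let $\mu(T)$ be the partition obtained by removing one box from each column in $T$ and sorting the columns.

\begin{lemma}\label{count}
For $n>1$ we have $\overline{w}^\Ld_\ld=\sum_Tt^{\|T\|}\,\overline{w}^{\mu(T)}_{\ld^-}$, summed over admissible $T$. In particular, $w^\Ld_\ld(1)$ is the number of $n\times N$ matrices of zeros and ones with row sums $\ld_j$ and column sums $h_a$.
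\end{lemma}

\begin{proof}
Fix $\mu$ as in \eqref{wrec}, and put $k_i=\Ld_i-\mu_i$ for $i<n$ and $k_n=m_n$. Then $\sum_ik_i=\ld_n$, and $\mu(T)=\mu$ exactly when $T$ contains $k_i$ columns of height $i$ for each $i$. The number $\|T\|$ counts the pairs $a<b$ with $a\notin T$ and $b\in T$. Hence
\[
\sum_{\mu(T)=\mu}t^{\|T\|}=t^{\sum_{i<j}k_i(m_j-k_j)}\prod_i\qbinom{m_i}{k_i}_t=t^{\sum_{i\leq j}k_i(m_j-k_j)}\prod_i\qbinom{m_i}{k_i}_{t^{-1}}.
\]
On the other hand,
\[
d^\Ld_\ld-d^\mu_{\ld^-}=\sum_i\Ld_ik_i-\tfrac12\sum_ik_i^2-\tfrac12\Big(\sum_ik_i\Big)^2=\sum_{i\leq j}k_i(m_j-k_j).
\]
This gives the first claim. The second follows by induction, taking $T$ to be the support of the last row.
\end{proof}

\section{The Khovanov-Lauda 2-category}

We use the signed version of $\KL$, as in \cite{hs}, over $\Bbbk$. Its KLR polynomials are $Q_{ij}(u,v)=(i-j)(u-v)$ if $|i-j|=1$, and $Q_{ij}=1$ if $|i-j|>1$. All 2-functors are $\Bbbk$-linear, and we suppress their coherence isomorphisms. The symbol $\Hom$ includes 2-morphisms of all degrees.

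\subsection{The objects and 1-morphisms}
We take $P$ as the set of objects. It is one coset of the root lattice of $\Sl_n$, and the other cosets act by zero in everything below. The 1-morphisms are the words in $\E_i\I_\ld\colon\ld\to\ld+\af_i$ and $\F_i\I_\ld\colon\ld\to\ld-\af_i$, for $1\leq i<n$. The empty word is $\I_\ld$.

\subsection{The 2-morphisms}
The 2-morphisms are generated by dots $y$, crossings, cups and caps. We need the following consequences of the relations, for which see \cite[\S\S3--4]{kl}, \cite{b2} and \cite[\S3]{bsw}. Their proofs are diagram manipulations without division, so they hold over $\Bbbk$.

\begin{itemize}
\item[(K1)] $\E_i$ and $\F_i$ are biadjoint, and dots slide along cups and caps. The cup and cap between $\I_\ld$ and $\F_i\E_i\I_\ld$ have degree $1+(\af_i,\ld)$. Those for $\E_i\F_i\I_\ld$ have degree $1-(\af_i,\ld)$.
\item[(K2)] $\E_i\F_j\cong\F_j\E_i$ for $i\neq j$. With $m=(\af_i,\ld)$, in the additive envelope
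\[
\E_i\F_i\I_\ld\cong\F_i\E_i\I_\ld\oplus\I_\ld^{\oplus[m]}\ \ (m\geq0),\qquad \F_i\E_i\I_\ld\cong\E_i\F_i\I_\ld\oplus\I_\ld^{\oplus[-m]}\ \ (m\leq0).
\]
The quantum integer $[m]$ records the grading shifts.
\item[(K3)] The commutative algebra $\End(\I_\ld)$ is generated by the coefficients of monic series $O_i(u)$ of degree $(\af_i,\ld)$. For $r\geq0$, the coefficient of $u^{-r-1}$ is the $i$-bubble with $r$ dots and inner region $\ld+\af_i$, up to a sign independent of $r$. The other coefficients are the fake bubbles.
\item[(K4)] On $\F_j\I_\ld$ we have $O_i(u)\,\bone_{\F_j}=(u-y)^{-(\af_i,\af_j)}\,\bone_{\F_j}O_i(u)$.
\item[(K5)] Let $O_i^+$ be the polynomial part of $O_i$ in the region $\ld$. The endomorphism $O_i^+(y)$ of $\F_i\I_\ld$ is a curl up to sign. In particular, it factors through $\F_i\F_i\E_i\I_\ld$.
\end{itemize}

\subsection{The 2-category $\KL^\Ld$}
For $\ld\in P$ and $1\leq i<n$, adjoin to $\KL$ new endomorphisms of $\I_\ld$, namely the non-leading coefficients of a monic series $c_i(u)$ of degree $v_i(\ld)$. Put $c_0=c_n=1$. We obtain $\KL^\Ld$ by imposing, for all weights, the relations
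\begin{align}
&c_i(u)\,\bone_{\F_j}=(u-y)^{\delta_{ij}}\,\bone_{\F_j}c_i(u),\tag{R1}\\
&O_i(u)=a_i(u)\,c_{i-1}(u)\,c_{i+1}(u)\,c_i(u)^{-2},\tag{R2}\\
&c_i(u)\text{ is a polynomial in }u.\tag{R3}
\end{align}
By (R3), $\I_\ld$ is zero in $\KL^\Ld$ unless $\ld\leq\Ld$. By (R1) and (K1), passing across an $i$-strand of either orientation, from the higher weight to the lower, multiplies $c_i(u)$ by $u-y$.

\begin{lemma}\label{invertible}
Suppose $n$ is invertible in $\Bbbk$. Then {\rm(R2)} has a unique solution in monic series over $\End_{\KL}(\I_\ld)$, and $\KL^\Ld$ is the quotient of $\KL$ by the relation {\rm(R3)} for this solution.
\end{lemma}

\begin{proof}
For a commutative $\Bbbk$-algebra $A$, the group $1+u^{-1}A[[u^{-1}]]$ is uniquely $n$-divisible. The Cartan matrix has determinant $n$. So (R2) determines the $c_i$ uniquely from the $O_i$ over any such $A$.

Now let $A\subset\End_{\KL}(\F_j\I_\ld)$ be generated by $y$ and the bubbles on both sides. By (K4), both sides of (R1) solve (R2) for the left region. Hence (R1) already holds in $\KL$.
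\end{proof}

Let $C^\Ld_\ld$ be the commutative $\Bbbk$-algebra generated by the non-leading coefficients of monic polynomials $p_1,\ldots,p_n$ of degrees $\ld_1,\ldots,\ld_n$, subject to the relations that
\begin{equation}\label{DA}
D_A=\frac{b_1\cdots b_{|A|}}{\prod_{j\in A}p_j}\quad\text{is a polynomial, for every }A\subset\{1,\ldots,n\}.
\end{equation}
If some $\ld_j<0$, set $C^\Ld_\ld=0$. For $\Bbbk=\C$ and $a_i=u^{m_i}$, this is the algebra of \cite{b,bo}.

\begin{prop}\label{tanisaki}
The assignment $p_j\mapsto b_jc_{j-1}/c_j$ defines a surjection $C^\Ld_\ld\to\End_{\KL^\Ld}(\I_\ld)$.
\end{prop}

\begin{proof}
Define series $p_j$ and $D_A$ in $\KL^\Ld$ by these formulas. Then $p_j$ has degree $\ld_j$, $O_i=p_i/p_{i+1}$, and $D_{\{1,\ldots,m\}}=c_m$ is a polynomial.

Suppose that $D_A$ is a polynomial at every weight, and that $i\in A$ and $i+1\notin A$. Let $A'$ be obtained from $A$ by replacing $i$ with $i+1$, so that $D_{A'}=D_AO_i$. The series $c_i$ occurs in $D_A$ with exponent one. Therefore, on $\E_i\I_\ld$,
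\[
\bone_{\E_i}D_A(u)=(u-y)\,D_A(u)\,\bone_{\E_i}.
\]
Both occurrences of $D_A$ are polynomials, so we may put $u=y$. Writing $D_A=\sum_sD_{A,s}u^s$ in the region $\ld$, we get $\sum_sy^sD_{A,s}=0$. Add $r\geq0$ dots and close the strand to a bubble with outer region $\ld$. By (K3), the result says that the coefficient of $u^{-r-1}$ in $D_AO_i$ vanishes. Thus $D_{A'}$ is a polynomial at every weight.

Every $m$-element subset is reached from $\{1,\ldots,m\}$ by such moves, so \eqref{DA} holds. If $A$ is the complement of $j$, then $p_j=b_nD_A$, so $p_j$ is a polynomial. Hence the homomorphism is defined.

In a closed diagram, (R1) moves every coefficient of every $c_i$ to the outer region. What remains is a closed diagram of $\KL$. By (K3) and (R2), the coefficients of the $c_i=D_{\{1,\ldots,i\}}$ therefore generate $\End_{\KL^\Ld}(\I_\ld)$.
\end{proof}

\subsection{Reduction to identity 1-morphisms}
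Consider 2-categories $\A$ equipped with a 2-functor $\KL\to\A$ which sends $\I_\ld$ to zero unless $\ld\leq\Ld$. For words $X,Y$ with the same source and target, let $\Hom_\A(X,Y)$ denote the space of all 2-morphisms between their images.

\begin{prop}\label{reduction}
For all $X,Y$ there are weights $\kappa_1,\ldots,\kappa_s$ such that $\Hom_\A(X,Y)$ is a direct summand of $\bigoplus_r\End_\A(\I_{\kappa_r})$, naturally in $\A$. Consequently, if a 2-functor $\A\to\A'$ under $\KL$ is injective (respectively, surjective) on every $\End(\I_\ld)$, then it is injective (respectively, surjective) on every $\Hom(X,Y)$.
\end{prop}

\begin{proof}
By adjunction it is enough to treat $H(W)=\Hom_\A(\I_\ld,W)$ for a word $W\colon\ld\to\ld$. If $W=W_1W_2$ and $W_1^\vee$ is biadjoint to $W_1$, then
\begin{equation}\label{rotate}
H(W_1W_2)\cong\Hom_\A(W_1^\vee,W_2)\cong H(W_2W_1).
\end{equation}
So we may read $W$ cyclically. If it passes through a weight which is not $\leq\Ld$, then $H(W)=0$. For the other words we use induction on the length, and then on the sum of the depths of the weights between cyclically consecutive letters.

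For the empty word there is nothing to prove. A nonempty closed word contains letters of both kinds, so after rotation it has the form $W_1\E_i\F_jW_2$. Put $W'=W_1\F_j\E_iW_2$. This replaces one intermediate weight $\kappa-\af_j$ by $\kappa+\af_i$. So either $H(W')=0$ for the reason above, or the induction applies to $W'$. By (K2), $H(W)\cong H(W')$ if $i\neq j$. If $i=j$, then $H(W)$ is a summand of the direct sum of $H(W')$ and finitely many copies of $H(W_1W_2)$. This completes the induction.

All the maps used are given by composition with fixed 2-morphisms of $\KL$, so they are natural in $\A$. The last assertion holds because a retract of an injective or surjective map has the same property.
\end{proof}

\section{The 2-category $\B^\Ld$}

\subsection{The cyclotomic algebras}
Let $R(\beta)$ be the KLR algebra of $\beta\in\sum_i\Z_{\geq0}\af_i$ \cite{kl1,r}. It is generated by idempotents $e(\nu)$, indexed by sequences $\nu$ of content $\beta$, together with dots $y_r$ and crossings $\psi_r$. For any choice of reduced expressions, the products of $\psi_we(\nu)$ with monomials in the dots form a basis. For $\ld\leq\Ld$, let $R^\Ld_\ld$ be the quotient of $R(\Ld-\ld)$ by the relations $a_{\nu_1}(y_1)e(\nu)=0$. Otherwise let $R^\Ld_\ld=0$.

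The objects of $\B^\Ld$ are the algebras $R^\Ld_\ld$, its 1-morphisms are bimodules, and its 2-morphisms are all bimodule homomorphisms. We use the following known results.

\begin{prop}\label{known}\hfill
\begin{enumerate}
\item {\rm\cite{kk,w1,r2,b2}} The algebra $R^\Ld_\ld$ is a finitely generated projective $\Bbbk$-module. There is a 2-functor $\Omega_\Ld\colon\KL\to\B^\Ld$ under which $\F_i$ and $\E_i$ are induction and restriction along the map that adds a last strand labeled $i$. These functors preserve finitely generated projective modules, and $y$ acts by the dot on the last strand. If $\Bbbk$ is a field and $a_i=u^{m_i}$, this action categorifies $V_\Ld$. In particular, $R^\Ld_\ld\neq0$ exactly when $\ld$ is a weight of $V_\Ld$.
\item {\rm\cite[\S3.1]{svv}} Suppose $\Bbbk$ is noetherian and nonnegatively graded, its degree zero part is a field, and the $a_i$ are homogeneous. Then $R^\Ld_\ld$ has a symmetrizing form $R^\Ld_\ld\to\Bbbk$ of degree $-2d^\Ld_\ld$.
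\item {\rm\cite[\S5.1]{r}, \cite[\S4]{r2}} Suppose $\KL$ acts on idempotent complete additive $\Bbbk$-linear categories, generated by an object $M$ of weight $\Ld$ with $\End(M)=\Bbbk$ and all $\E_iM=0$. Let $a_i$ be the polynomial by which $O_i$ acts on $M$, for $i<n$. Then this 2-representation is equivalent to the one on finitely generated projective $R^\Ld_\ld$-modules.
\end{enumerate}
\end{prop}

For an ungraded ring $\Bbbk$, part (1) follows by base change from the graded polynomial ring over $\Z$ in the coefficients of the $a_i$.

\begin{lemma}\label{extend}
The 2-functor $\Omega_\Ld$ extends to $\KL^\Ld$, with $c_i(u)$ acting by the central polynomial $\sum_\nu\prod_{\nu_r=i}(u-y_r)e(\nu)$.
\end{lemma}

\begin{proof}
Relations (R1) and (R3) are clear. Since $\E_i$ kills $R^\Ld_\Ld=\Bbbk$, (K3) shows that $O_i$ acts there by a monic polynomial of degree $m_i$. By (K5), this polynomial kills $y$ in $R^\Ld_{\Ld-\af_i}=\Bbbk[y]/(a_i)$, so it equals $a_i$. Now (K4) gives (R2) on each module $R^\Ld_\ld e(\nu)$, since this module is obtained from $\Bbbk$ by applying the functors $\F_{\nu_r}$ in turn.
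\end{proof}

The endomorphism algebra of the identity bimodule is the center. Hence Proposition~\ref{tanisaki} gives a homomorphism
\begin{equation}\label{tocenter}
C^\Ld_\ld\longrightarrow Z(R^\Ld_\ld).
\end{equation}
The next three subsections show that it is an isomorphism.

\subsection{A spanning set for $C^\Ld_\ld$}
The following is an integral and equivariant form of the dimension bound in \cite{b,bo}. The elements $\sigma_T$ in the proof are factorial Schur polynomials in the roots of $p_n$.

\begin{prop}\label{spanC}
Suppose $\Bbbk$ is graded and the cyclotomic polynomials are split, with $\deg z_a=2$. Then $C^\Ld_\ld$ is spanned over $\Bbbk$ by a homogeneous family with degree polynomial $\overline{w}^\Ld_\ld$.
\end{prop}

\begin{proof}
For $n=1$ we have $p_1=b_1$ and the algebra is $\Bbbk$. Let $n>1$, write $C=C^\Ld_\ld$, and assume that all $\ld_j\geq0$.

Let $\alt$ be antisymmetrization on $C[x_1,\ldots,x_r]$. For $f_i\in C[u]$, write $f_1\wedge\cdots\wedge f_r=\alt(f_1(x_1)\cdots f_r(x_r))$. This identifies $\bigwedge^r_CC[u]$ with the image of $\alt$. The map $\alt$ is linear over the ring $\Sigma_r$ of symmetric polynomials, and its image is free over $\Sigma_r$ on $\Delta=1\wedge u\wedge\cdots\wedge u^{r-1}$.

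Put $z_a=0$ for $a>N$, and let $\varphi_a=\prod_{c<a}(u-z_c)$. For a set $T$ of $r$ positive integers, let $\varphi_T$ be the wedge of the $\varphi_a$, $a\in T$, in increasing order, and let $z_T=(z_a)_{a\in T}$. We need two observations.

\begin{itemize}
\item[(a)] If $\rho\in\Sigma_r$, then $\rho\varphi_T-\rho(z_T)\varphi_T$ is a $C$-linear combination of the $\varphi_U$ with $\|U\|>\|T\|$. This follows from $u\varphi_a=z_a\varphi_a+\varphi_{a+1}$ and the linearity of $\alt$.
\item[(b)] Let $D\in C[u]$, and let $\sum_{i<r}\rho_iu^i$ be its remainder on division by $\prod_j(u-x_j)$. Then $\rho_i\cdot\bigwedge^rC[u]\subset\alt\big(D(x_1)C[x]\big)$. Indeed, $D(x_j)=\sum_i\rho_ix_j^i$ for all $j$, so replacing the factor $u^i$ of $\Delta$ by $D$ gives $\rho_i\Delta$. Moreover, the right side is a $\Sigma_r$-module.
\end{itemize}

Let $\ell=\ld_n$. There is a $C$-algebra map $\Sigma_\ell\to C$ sending $\prod_j(u-x_j)$ to $p_n$. Define $\pi\colon\bigwedge^\ell C[u]\to C$ by sending $\rho\Delta$ to the image of $\rho$. The coefficients of the remainder of $p_n$ on division by $\prod_j(u-x_j)$ map to zero. Hence $\pi$ kills every wedge with a factor divisible by $p_n$.

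For $|T|=\ell$, put $\sigma_T=\pi(\varphi_T)$. It has degree $2\|T\|$, and $\sigma_{\{1,\ldots,\ell\}}=1$. Since $p_n$ divides $b_1=\varphi_{N+1}$, we have $\sigma_T=0$ unless $T\subset\{1,\ldots,N\}$. So the ideals $I_s=(\sigma_T:\|T\|\geq s)$ form a finite filtration of $C$.

Fix $T\subset\{1,\ldots,N\}$ with $\|T\|=s$. Let $C_T$ be the quotient of $C$ by the annihilator of $\sigma_T\in I_s/I_{s+1}$. By (a), $p_n=\prod_{a\in T}(u-z_a)$ over $C_T$. Thus $C_T$ is generated by the coefficients of $p_1,\ldots,p_{n-1}$.

Let $A\subset\{1,\ldots,n-1\}$ have $m$ elements. Write $T=T'\sqcup T''$, where $T''$ consists of the $a>\Ld_{m+1}$, that is, of the columns of height at most $m$. We claim that
\begin{equation}\label{divides}
\prod_{a\in T''}(u-z_a)\ \text{ divides }D_A\text{ over }C_T.
\end{equation}
Put $r=|T''|$ and $b=b_{m+1}$, and consider the $C$-linear map
\[
\pi'\colon\textstyle\bigwedge^rC[u]\to C,\qquad f_1\wedge\cdots\wedge f_r\mapsto\pi(\varphi_{T'}\wedge bf_1\wedge\cdots\wedge bf_r).
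\]
Since $bD_A=p_nD_{A\cup\{n\}}$, it kills $\alt(D_A(x_1)C[x])$. For $a>\Ld_{m+1}$, let $\varphi'_a=\varphi_a/b$. These polynomials satisfy the same recursion as the $\varphi_a$, so (a) holds for them. Let $\rho_i$ be as in (b), with $D=D_A$. Then
\[
0=\pi'(\rho_i\varphi'_{T''})\equiv\rho_i(z_{T''})\,\sigma_T\pmod{I_{s+1}}.
\]
So every $\rho_i(z_{T''})$ vanishes in $C_T$, which is \eqref{divides}.

Let $h'_a=h_a-1$ for $a\in T$, and $h'_a=h_a$ otherwise. Statement \eqref{divides} says that, over $C_T$,
\[
\prod_{j\in A}p_j\quad\text{divides}\quad\prod_a(u-z_a)^{\min(m,h'_a)}.
\]
If $T$ is not admissible, take $m=n-1$. The second polynomial then has smaller degree than the first, so $C_T=0$. If $T$ is admissible, these are the defining relations of $C^{\mu(T)}_{\ld^-}$, where each column keeps its parameter $z_a$. So $C_T$ is a quotient of that algebra.

It follows that $C$ is spanned by the products of the $\sigma_T$, for admissible $T$, with lifts of the families given by induction. Lemma~\ref{count} gives the degree polynomial.
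\end{proof}

\subsection{A spanning set for the cocenter}
Write $\Tr(R)=R/[R,R]$. In characteristic zero the cocenters form a Weyl module for the current algebra \cite{bhlw,svv}, and the next result corresponds to the basis of Chari and Loktev \cite{cl}. We work directly with the algebras, using branching from $\Sl_n$ to $\Sl_{n-1}$. Vaz \cite{v} has studied this branching for the module categories.

\begin{prop}\label{spanT}
Suppose $\Bbbk$ is graded and the $a_i$ are homogeneous. Then $\Tr(R^\Ld_\ld)$ is spanned over $\Bbbk$ by a homogeneous family with degree polynomial $w^\Ld_\ld$.
\end{prop}

\begin{proof}
We use induction on $n$, for all $\Bbbk$ at once. The case $n=1$ is trivial. Call the letters $1,\ldots,n-2$ \emph{small}. In any $R^\Ld_\kappa$, let $J_s$ be the ideal generated by those $e(\nu)$ for which $\nu_r$ is small for all $r>s$, and let $J_{-1}=0$. These ideals increase with $s$, and $J_s$ is the whole algebra when $s$ is the depth of $\kappa$.

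In Steps 1 and 2, let $\kappa\leq\Ld$ have depth $s$, put $v_i=v_i(\kappa)$, and let $\overline{R}=R^\Ld_\kappa/J_{s-1}$. This is the quotient by the $e(\nu)$ for which $\nu$ ends in a small letter. Let $\om=(1^{v_1},2^{v_2},\ldots,(n-1)^{v_{n-1}})$.

\emph{Step 1: $e(\om)$ generates $\overline{R}$ as an ideal.} Otherwise $\overline{R}/(e(\om))$, which is finite over $\Bbbk$, has a nonzero finite dimensional module $L$ over a residue field of $\Bbbk$. The characters of KLR modules satisfy the Serre relations \cite{kl1,r}. Hence
\[
F_{\nu_s}\cdots F_{\nu_1}\mapsto\dim e(\nu)L
\]
defines a nonzero linear form on a weight space of $U=U(\n^-_\Q)$. It vanishes on $\sum_{i\leq n-2}F_iU$ and on the monomial $F_{n-1}^{v_{n-1}}\cdots F_1^{v_1}$.

By the PBW theorem, the right module $U/\sum_{i\leq n-2}F_iU$ is $\Q[t_1,\ldots,t_{n-1}]$, where $t_j$ is the matrix unit $e_{nj}$. The element $F_{n-1}$ acts as multiplication by $t_{n-1}$, and $F_j$ acts as $t_j\,\partial/\partial t_{j+1}$ for small $j$. The weight space in question is zero unless $v_1\leq\cdots\leq v_{n-1}$. In that case it is spanned by $\prod_jt_j^{v_j-v_{j-1}}$, and the monomial above is a nonzero multiple of this element. So the linear form is zero, a contradiction.

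\emph{Step 2: the algebra $e(\om)\overline{R}e(\om)$.} The algebra $e(\om)R(\Ld-\kappa)e(\om)$ is a tensor product of nil-Hecke algebras. It is therefore a matrix algebra over the polynomial ring $\Sigma$ in the coefficients of the $c_i$. Let $\ep_\kappa$ be a diagonal matrix unit of degree zero. Then $e(\om)\overline{R}e(\om)$ is a matrix algebra over the quotient $G'=\ep_\kappa\overline{R}\ep_\kappa$ of $\Sigma$. By Step 1, $\ep_\kappa$ generates $\overline{R}$ as an ideal.

Suppose that $\om_r=i$, $f\in G'[u]$ and $f(y_r)e(\om)=0$. Then $c_i$ divides $f$. To see this, let the matrix algebra act on $G'\otimes_\Sigma\Bbbk[y_1,\ldots,y_s]$. In this module $c_i(y_r)=0$, and $1,y_r,\ldots,y_r^{v_i-1}$ are part of a $G'$-basis.

Move the first strand labeled $i$ to position $1$, apply $a_i$ there, and move it back. This gives $a_i(y_r)c_{i-1}(y_r)e(\om)=0$, where $r$ is its position. Next let $i$ be small, and move the last strand labeled $i$ to position $s$ and back. This gives $c_{i+1}(y_{r'})e(\om)=0$ in $\overline{R}$, where $r'$ is its position. Hence, over $G'$,
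\[
c_i\mid a_ic_{i-1}\quad(i\leq n-1),\qquad c_i\mid c_{i+1}\quad(i\leq n-2).
\]
These statements hold trivially when $v_i=0$. So for $1\leq i<n$, the series $f_i=c_i/c_{i-1}$ is a monic polynomial of degree $\Ld_i-\kappa_i$ which divides $a_i$.

Put $\mu=\kappa^-$. We conclude that $\overline{R}=0$ unless $\Ld_i\geq\mu_i\geq\Ld_{i+1}$ for all $i<n$. In that case $G'$ is a quotient of the universal $\Bbbk$-algebra $G_\mu$ over which each $a_i$ has a given monic factor $f_i$ of degree $\Ld_i-\mu_i$. This is a tensor product of base changes of extensions $\Z[x]^{\mathbb{S}_m}\subset\Z[x]^{\mathbb{S}_k\times\mathbb{S}_{m-k}}$. It therefore has a homogeneous $\Bbbk$-basis with degree polynomial $\prod_i\qbinom{m_i}{\Ld_i-\mu_i}_t$.

\emph{Step 3: the layers of $R^\Ld_\ld$.} Fix $s$ at most the depth of $\ld$, and put $R'=R^\Ld_\ld/J_{s-1}$. Consider the weights $\kappa$ of depth $s$ with $\ld\leq\kappa\leq\Ld$ and $\kappa_n=\ld_n$. For these, $\kappa-\ld$ involves only small letters. Concatenation gives a non-unital homomorphism $\overline{R}\otimes R(\kappa-\ld)\to R'$. Let $\ep'_\kappa$ be the image of $\ep_\kappa\otimes1$. By Step 2, the $\ep'_\kappa$ generate the ideal $J_s/J_{s-1}$. Since $x\ep'_\kappa x'\equiv\ep'_\kappa x'x\ep'_\kappa$ modulo commutators, the image of this ideal in $\Tr(R')$ is spanned by the algebras $\ep'_\kappa R'\ep'_\kappa$.

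We claim that the homomorphism
\begin{equation}\label{concat}
G_\mu\otimes R(\kappa-\ld)\longrightarrow\ep'_\kappa R'\ep'_\kappa
\end{equation}
is onto. Write each permutation as a reduced product $w_1dw_2$. Here $w_1,w_2$ lie in the subgroup preserving $\{1,\ldots,s\}$, and $d$ is a minimal double coset representative for that subgroup. Consider $\psi_{w_1}\psi_d\psi_{w_2}$ between two sequences whose letters after position $s$ are small. If $d\neq1$, then $d$ brings a strand from a position after $s$ to position $s$. The sequence between $\psi_{w_1}$ and $\psi_d$ then has small letters in all positions $\geq s$, so the element lies in $J_{s-1}$. This proves the claim.

Next let $i$ be small. By (K5), the endomorphism $O_i^+(y)$ of $\F_iR^\Ld_\kappa$ factors through $\F_i\F_i\E_iR^\Ld_\kappa$. The module $\E_iR^\Ld_\kappa$ is projective, and its weight has depth $s-1$. So $\F_i\F_i\E_iR^\Ld_\kappa$ is a summand of a sum of modules $R^\Ld_{\kappa-\af_i}e(\nu,i,i)$ with $\nu$ of length $s-1$. It follows that $O_i^+(y)$ is given by an element of $J_{s-1}$. By (R2), the image of $O_i$ over $G'$ is the image of
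\[
a'_i=(a_i/f_i)f_{i+1}\in G_\mu[u],
\]
a monic polynomial of degree $\mu_i-\mu_{i+1}$. Thus \eqref{concat} factors through the cyclotomic algebra $R^\mu_{\ld^-}$ for $\Sl_{n-1}$, with ground ring $G_\mu$ and cyclotomic polynomials $a'_i$.

By induction, the cocenter of that algebra is spanned over $G_\mu$ by a family with degree polynomial $w^\mu_{\ld^-}$. Multiply it by the basis of $G_\mu$, map it to $R'$, lift it to $R^\Ld_\ld$, and take the union over all $s$ and $\kappa$. The result spans $\Tr(R^\Ld_\ld)$. Each $\mu$ in \eqref{wrec} occurs at most once, and we use zero elements for those which do not occur.
\end{proof}

\subsection{The center}

\begin{lemma}\label{generic}
Suppose $\Bbbk$ is a field and the cyclotomic polynomials are split with distinct $z_a$. Then the image of \eqref{tocenter} has dimension at least $w^\Ld_\ld(1)$.
\end{lemma}

\begin{proof}
Take a matrix $\eta$ as in Lemma~\ref{count}. Its $a$th column $\eta^a$ is a weight of the fundamental representation $V_{\om_{h_a}}$. By Proposition~\ref{known}(1), the graded algebra $R^{\om_{h_a}}_{\eta^a}$ has a simple module. Central elements of positive degree act on it by zero. Twist it by the automorphism $y_r\mapsto y_r+z_a$ of the KLR algebra, and call the result $L_a$. On $L_a$ we have $y_1=z_a$, and $e(\nu)=0$ unless $\nu$ is empty or $\nu_1=h_a$. Each $c_i(u)$ acts on $L_a$ by a power of $u-z_a$.

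Let $M$ be the nonzero $R(\Ld-\ld)$-module induced from $L_1\boxtimes\cdots\boxtimes L_N$. By the Mackey filtration \cite[Proposition 2.18]{kl1}, the space $\bigoplus_{\nu_1=i}e(\nu)M$ has a filtration with one layer for each $a$ with $h_a=i$, and $y_1$ acts on that layer by $z_a$. So $M$ is an $R^\Ld_\ld$-module. The polynomial $c_i$ acts on $M$ by the product of its values on the $L_a$. Hence $p_j=b_jc_{j-1}/c_j$ acts by $\prod_a(u-z_a)^{\eta^a_j}$.

Different matrices thus give different characters of the image of \eqref{tocenter}, and distinct characters are linearly independent.
\end{proof}

\begin{prop}\label{center}
For every $\Bbbk$ and all cyclotomic polynomials, \eqref{tocenter} is an isomorphism. If $\Bbbk$ is a field and $a_i=u^{m_i}$, then $\dim_qZ(R^\Ld_\ld)=\overline{w}^\Ld_\ld(q^2)$.
\end{prop}

\begin{proof}
Start with the split polynomials over $S=\Z[z_1,\ldots,z_N]$. Write $R=R^\Ld_\ld$ for the algebra over $S$, and use subscripts for base change. Put $L=w^\Ld_\ld(1)$. Let $\sigma_1,\ldots,\sigma_L$ and $\tau_1,\ldots,\tau_L$ be the families of Propositions~\ref{spanC} and~\ref{spanT}.

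Let $\bbF$ be a field, and let $\theta$ be the symmetrizing form of $R_{\bbF[z]}$. After any base change, a central element $x$ is determined by the values $\theta(x\tau_b)$, because $\theta$ is nondegenerate and the $\tau_b$ span the cocenter. Consider
\[
\delta=\det\big(\theta(\sigma_a\tau_b)\big)_{1\leq a,b\leq L}\in\bbF[z].
\]
By Lemma~\ref{generic}, the $\sigma_a$ are linearly independent in $R_{\bbF(z)}$. Hence $\delta\neq0$. Moreover, $\delta$ is homogeneous of degree
\[
\sum_a\deg\sigma_a+\sum_b\deg\tau_b-2Ld^\Ld_\ld,
\]
and this is zero by the definition of $\overline{w}^\Ld_\ld$. So $\delta\in\bbF^\times$. Now specialize all $z_a$ to $0$. The injective map $Z(R_\bbF)\to\bbF^L$, $x\mapsto(\theta(x\tau_b))_b$, takes the $\sigma_a$ to a basis. Therefore they form a basis of $Z(R_\bbF)$. This gives the graded dimension.

Next consider the complex of finitely generated projective graded $S$-modules
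\begin{equation}\label{complex}
0\longrightarrow S^L\xrightarrow{\ \sigma\ }R\xrightarrow{\ x\mapsto[x,-]\ }\Hom_S(R,R).
\end{equation}
We have shown that it is exact modulo $(p,z_1,\ldots,z_N)$ for every prime $p$. A homogeneous map of such modules which is injective modulo all these ideals is split injective. Indeed, the cokernel of its dual is finitely generated, graded, and zero modulo each of them, so it is zero. Apply this first to $\sigma$, and then to $R/\sigma(S^L)\to\Hom_S(R,R)$. It follows that \eqref{complex} is exact after every base change.

Thus, for every $S$-algebra $\Bbbk$, the map \eqref{tocenter} takes a spanning family to a basis. So it is an isomorphism whenever the cyclotomic polynomials split. In general they split over an extension of $\Bbbk$ which is free of finite positive rank. Both sides of \eqref{tocenter} commute with this faithfully flat base change.
\end{proof}

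\begin{theorem}\label{main}
Let $\Ld$, $\Bbbk$ and $a_1,\ldots,a_n$ be as in Section~\ref{rootdata}.
\begin{enumerate}
\item For all words $X,Y\colon\ld\to\ld'$, the 2-functor $\Omega_\Ld$ gives an isomorphism
\[
\Hom_{\KL^\Ld}(X,Y)\ \cong\ \Hom_{(R^\Ld_{\ld'},R^\Ld_\ld)}(\Omega_\Ld X,\Omega_\Ld Y).
\]
\item If $n$ is invertible in $\Bbbk$, then every bimodule map $\Omega_\Ld X\to\Omega_\Ld Y$ comes from $\KL$. The kernel of $\Omega_\Ld\colon\KL\to\B^\Ld$ is the 2-ideal generated by the coefficients of the negative powers of $u$ in the series $c_i(u)$ of Lemma~\ref{invertible}.
\end{enumerate}
\end{theorem}

\begin{proof}
In the composite $C^\Ld_\ld\to\End_{\KL^\Ld}(\I_\ld)\to Z(R^\Ld_\ld)$, the first map is onto by Proposition~\ref{tanisaki}. The composite is bijective by Proposition~\ref{center}. So the second map is bijective for every $\ld$. Proposition~\ref{reduction} gives (1), and Lemma~\ref{invertible} gives (2).
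\end{proof}

\begin{remark}
Proposition~\ref{reduction} uses only (K1) and (K2), so it holds for any symmetrizable Kac-Moody algebra. Thus diagrams and symmetric polynomials in the dots give all bimodule maps whenever the symmetric polynomials give all the centers. By \cite{w3} and \cite[Theorem A]{hmsw}, this applies to types $ADE$ over $\C$, and to type $A^{(1)}_{e-1}$ in characteristic $p$ when $p=0$, $p\nmid e$ or $p=e$. We do not determine the relations outside finite type $A$.
\end{remark}

\section{The Huerfano-Khovanov 2-category}

Let $\Ld=2\om_k$ with $1\leq k<n$, and let $a_i=u^{m_i}$. The weights of $V_\Ld$ are the $\ld\in P$ with all $\ld_j\in\{0,1,2\}$. To such a weight, \cite{hk} attaches the arc algebra $H_\ld$ on the points $j$ with $\ld_j=1$. The 1-morphisms $\E_i$ and $\F_i$ act by the bimodules of flat tangles which create a cup, create a cap, or move an endpoint. We take all bimodule homomorphisms as the 2-morphisms of $\HK_{k,n}$.

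Let $\Omega_{k,n}\colon\KL\to\HK_{k,n}$ be any graded 2-functor with these values on objects and 1-morphisms. In characteristic two one may take that of \cite{hs}. For general $\Bbbk$, one is given by the foam 2-functor of \cite{lqr} and the comparison of foams with cobordisms in \cite{bhpw}.

Since $b_1\cdots b_m=u^{2\min(m,k)}$, the relations of $C^\Ld_\ld$ reduce to
\begin{equation}\label{leveltwo}
\text{each $p_j$ is a polynomial dividing $u^2$,}\qquad p_1\cdots p_n=u^{2k}.
\end{equation}
If $n\neq2k$, every weight $\ld$ of $V_\Ld$ has an entry $\ld_j\in\{0,2\}$. Choose one, and define series $p_1,\ldots,p_n$ over $\End_{\KL}(\I_\ld)$ by $p_j=u^{\ld_j}$ and $p_i/p_{i+1}=O_i$.

\begin{theorem}\label{hk}
The 2-functor $\Omega_{k,n}$ extends to a 2-functor $\KL^{2\om_k}\to\HK_{k,n}$ which is bijective on every space of 2-morphisms. Moreover:
\begin{enumerate}
\item $\Omega_{k,n}$ is surjective on every space of 2-morphisms if and only if $n\neq2k$ or $n$ is invertible in $\Bbbk$.
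\item If $n\neq2k$, its kernel is generated by the identities of the $\I_\ld$ for $\ld$ not a weight of $V_{2\om_k}$, together with the relations \eqref{leveltwo}. If $n$ is invertible, its kernel is as in Theorem~\ref{main}(2).
\end{enumerate}
\end{theorem}

\begin{proof}
We have $H_\Ld=\Bbbk$, and this module generates all the projective modules of all the $H_\ld$. Indeed, a crossingless matching is built from the empty one by creating cups and moving endpoints. The weights with no entry $1$ are linked to one another by the functors $\E_i^2$ and $\F_i^2$, which give two copies of the empty matching. Bubbles of positive degree act on $H_\Ld$ by zero. So Proposition~\ref{known}(3) identifies this 2-representation with that of the $R^\Ld_\ld$. Bimodule maps are the natural transformations between the corresponding functors on projective modules, so Theorem~\ref{main} applies.

Suppose $n\neq2k$. If $\ld_j\in\{0,2\}$, then $p_j=u^{\ld_j}$ in $C^\Ld_\ld$. Hence the series $p_i$ just defined map to the generators of $C^\Ld_\ld\cong Z(H_\ld)$. Let $\A$ be the quotient of $\KL$ by the proposed generators of the kernel. By (K3), $\End_\A(\I_\ld)$ is a quotient of $C^\Ld_\ld$, so it maps isomorphically to $Z(H_\ld)$. Proposition~\ref{reduction} shows that $\A\to\HK_{k,n}$ is bijective on every space of 2-morphisms.

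Finally, suppose $n=2k$ and $\ld=(1,\ldots,1)$. Write $p_j=u-x_j$. The degree two part of $Z(H_\ld)$ is $\bigoplus_j\Bbbk x_j/\Bbbk(x_1+\cdots+x_n)$. By (K3), the image of $\KL$ in this degree is spanned by the differences $x_i-x_{i+1}$. The cokernel is $\Bbbk/n\Bbbk$, so surjectivity fails unless $n$ is invertible.
\end{proof}

\section{Category $\cO$ and the Grothendieck group}

\subsection{Parabolic category $\cO$}
Let $\Bbbk=\C$ and $a_i=u^{m_i}$. Consider parabolic category $\cO$ for $\gl_{|\Ld|}$ with Levi subalgebra $\gl_{h_1}\oplus\cdots\oplus\gl_{h_N}$. Let $\cO^\Ld_\ld$ be its summand for the central character of a weight whose $\rho$-shift has $\ld_j$ entries equal to $n+1-j$. We use the following facts from \cite{bk} and \cite[\S\S2--3]{blw}.

Translation functors define an action $\Pi_\Ld$ of $\KL$ on these categories, with nilpotent dots. The category $\cO^\Ld_\ld$ is zero unless $\ld\leq\Ld$, and $\cO^\Ld_\Ld$ is semisimple with one simple object $M$. Let $M_\ld$ be the sum of all $\F_{\nu_s}\cdots\F_{\nu_1}M$ of weight $\ld$. Then $M_\ld$ is projective, and $\Hom(M_\ld,-)$ is fully faithful on projective objects.

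\begin{theorem}\label{catO}
The 2-functor $\Pi_\Ld$ factors through $\KL^\Ld$. For all words $X,Y\colon\ld\to\ld'$, it identifies $\Hom_{\KL^\Ld}(X,Y)$ with the space of natural transformations $\Pi_\Ld X\to\Pi_\Ld Y$.
\end{theorem}

\begin{proof}
By (K2) and Proposition~\ref{known}(3), the summands of sums of the $M_\ld$ form a 2-representation equivalent to that of the $R^\Ld_\ld$. The cyclotomic polynomials are $u^{m_i}$ because the dots are nilpotent.

Write $\cO^\Ld_\ld$ as the module category of a finite dimensional algebra $A$. Let $e\in A$ be an idempotent corresponding to the indecomposable summands of $M_\ld$. Full faithfulness says that $A$ and $eAe$ are each other's centralizers on $eA$. So restriction $Z(A)\to Z(eAe)\cong Z(R^\Ld_\ld)$ is an isomorphism.

In particular, (R3) holds in $Z(A)$, and $\Pi_\Ld$ factors through $\KL^\Ld$ by Lemma~\ref{invertible}. By Theorem~\ref{main}, it is bijective on each $\End(\I_\ld)$. Now apply Proposition~\ref{reduction}.
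\end{proof}

\subsection{The Grothendieck group}\label{groth}
From now on $\Bbbk$ is any field and $a_i=u^{m_i}$. We grade the bimodules so that $\Omega_\Ld$ preserves degrees. By adjunction, the next formula determines the graded dimension of every space in Theorems~\ref{main}, \ref{hk} and \ref{catO} over such a field.

\begin{prop}\label{homformula}
For every word $W\colon\ld\to\ld$,
\[
\dim_q\Hom_{\B^\Ld}(\I_\ld,W)=q^{2d^\Ld_\ld}\sum_{\tau\leq\Ld}K_{\tau'\Ld'}(q^{-2})\,\tr\big(W,(V_\tau)_\ld\big),
\]
where $W$ acts on $V_\tau$ as the corresponding product of Chevalley generators.
\end{prop}

\begin{proof}
Let $\chi(W)=q^{-2d^\Ld_\ld}\dim_q\Hom_{\B^\Ld}(\I_\ld,W)$, and let $\chi'(W)$ be the sum on the right. Moving one letter as in \eqref{rotate} changes the base weight from $\ld$ to some $\kappa=\ld\pm\af_i$ and uses one cup and one cap. By (K1), this isomorphism has degree $(\ld,\ld)-(\kappa,\kappa)$. Hence $\chi$ is invariant under rotation, as is $\chi'$.

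Both functions satisfy the linear relations given by (K2). Both vanish on words which pass through a weight that is not $\leq\Ld$. They agree on empty words by Proposition~\ref{center} and \eqref{kostka}. The induction in the proof of Proposition~\ref{reduction} now gives $\chi=\chi'$.
\end{proof}

Let $\dot{\KL}$ be the graded additive Karoubi envelope of $\KL$. Let $[\B^\Ld]_{\Q(q)}$ be the split Grothendieck ring, extended to $\Q(q)$, of the graded bimodules which are summands of sums of shifts of the $\Omega_\Ld X$.

\begin{prop}\hfill
\begin{enumerate}
\item $\Omega_\Ld$ sends each indecomposable 1-morphism of $\dot{\KL}$ to an indecomposable bimodule or to zero. Non-isomorphic ones with nonzero images have non-isomorphic images.
\item $[\B^\Ld]_{\Q(q)}$ is the generalized $q$-Schur algebra $\bigoplus_{\tau\leq\Ld}\End(V_\tau)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem~\ref{main} and (R1), every bimodule map comes from $\KL$ modulo the ideal generated by the central elements of positive degree in the source algebra. This ideal is nilpotent. If $X$ is indecomposable, its degree zero endomorphism algebra is finite dimensional and local. That of $\Omega_\Ld X$ is a quotient of it modulo a nilpotent ideal, and so it is local or zero.

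Suppose $X,Y$ are indecomposable and $\Omega_\Ld X\cong\Omega_\Ld Y\neq0$. Modulo the nilpotent ideal, the isomorphism and its inverse come from degree zero maps $f\colon X\to Y$ and $g\colon Y\to X$. Then $gf$ is not nilpotent, so it is invertible and $X\cong Y$. This proves (1).

Lusztig's modified quantum group maps onto the Grothendieck ring of $\dot{\KL}$ \cite[Theorem 1.1]{kl}. By (1), it therefore maps onto $[\B^\Ld]_{\Q(q)}$. The idempotents of the weights which do not occur in $V_\Ld$ map to zero. By \cite{d}, the quotient by these idempotents is $\bigoplus_{\tau\leq\Ld}\End(V_\tau)$.

The function $\chi$ is additive on bimodules, so it is defined on $[\B^\Ld]_{\Q(q)}$, with value zero between different weights. By Proposition~\ref{homformula}, its pullback to each $\End(V_\tau)$ is a nonzero multiple of the trace. Hence no simple factor lies in the kernel, which proves (2).
\end{proof}

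\end{document}
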